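\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title[Unimodality of expected Betti numbers]{The expected Betti numbers of a random clique complex are unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The faces of the clique complex $X(G)$ are the cliques of the graph $G$. In 2005 Kahle conjectured that, for fixed $k$ and large $n$, the expected $k$th Betti number of $X(G(n,p))$ is a unimodal function of $p$.

We prove this. For $k\ge1$ the expectation has exactly one critical point in $(0,1)$, and it lies at $np^{k+1}=k+o(1)$. The companion conjecture for neighborhood complexes is not settled here.
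\end{abstract}

\maketitle

\section{Introduction}

In 2005, Matthew Kahle \cite{K07} tested Lov\'asz's topological bound on the chromatic number \cite{Lov} against the random graph $G(n,p)$. Homology of a fixed degree in the resulting complexes is absent for small $p$, then appears, and then disappears again. So the monotonicity on which much of random graph theory rests is lost. Kahle proposed unimodality as its replacement. He conjectured that for fixed $k$ and large $n$ the expected Betti number $\E\beta_k$ is unimodal in $p$, for both the neighborhood complex and the clique complex. This article proves the conjecture for the clique complex.

Graphs are finite and simple. The \emph{clique complex} $X(G)$ has the cliques of $G$ as its faces, and we write $X(n,p)=X(G(n,p))$. Homology is reduced, with real coefficients. The $k$th homology of $X(n,p)$ appears near $p=n^{-1/k}$ \cite{K09,New} and disappears near $p=(\log n/n)^{1/(k+1)}$ \cite{K14}. The closest earlier result to ours is a law of large numbers of Kanazawa \cite{Kan}, which builds on the work of Linial and Peled \cite{LP}.

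\begin{theorem}[Kanazawa]\label{kan}
Fix $k\ge1$ and $c>0$, and let $np^{k+1}=c$. Then
$(k+1)!\,n^{-k/2-1}\,\E\beta_k(X(n,p))\to c^{k/2}h(c)$, where
\[
h(c)=\max\Big\{1-\frac{c}{k+2},\ \ t+ct(1-t)^{k+1}-\frac{c}{k+2}\big(1-(1-t)^{k+2}\big)\Big\}
\]
and $t$ is the smallest positive root of $t=\exp(-c(1-t)^{k+1})$.
\end{theorem}

A limit theorem cannot decide unimodality for finite $n$. It does not see the two tails, where the normalized limit is zero, and it does not exclude oscillation near the maximum. We determine the sign of the derivative in the tails, and the sign of the second derivative near the maximum.

We also use a quantitative form of Garland's method \cite[Theorem 2.5]{HK}. The \emph{Laplacian} of a graph $\Gamma$ is $I-P$, where $P$ is the transition matrix of simple random walk, and a walk started at an isolated vertex stays there. Let $\gamma(\Gamma;\alpha)$ be one less than the number of Laplacian eigenvalues that are at most $\alpha$, with $\gamma=0$ if $\Gamma$ has no vertices.

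\begin{theorem}[Hino--Kanazawa]\label{hk}
For every finite simplicial complex $K$ and $j\ge1$,
\[
\beta_{j-1}(K)\le\sum_{\rho\in K,\ |\rho|=j-1}\gamma\big(\mathrm{lk}_K(\rho)^{(1)};\,1-1/j\big),
\]
where $\mathrm{lk}_K(\rho)^{(1)}$ is the $1$-skeleton of the link of $\rho$.
\end{theorem}

\section{Statement of results}

Adding edges cannot increase $\beta_0$, so we fix $k\ge1$. Throughout, $n$ is sufficiently large, and
\[
b(p)=\E\beta_k(X(n,p)),\qquad c=np^{k+1},\qquad q=1-p .
\]

\begin{theorem}\label{main}
There is a $p_*=p_*(n,k)$ such that $b'>0$ on $(0,p_*)$ and $b'<0$ on $(p_*,1)$.
\end{theorem}

This follows at once from the next three theorems.

\begin{theorem}\label{rise}
For every fixed $\epsilon>0$, $b'(p)>0$ whenever $0<c\le k-\epsilon$.
\end{theorem}

\begin{theorem}\label{fall}
For every fixed $\epsilon>0$, $b'(p)<0$ whenever $c\ge k+\epsilon$ and $p<1$.
\end{theorem}

\begin{theorem}\label{peak}
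There is an $\epsilon=\epsilon(k)>0$ such that $b''(p)<0$ whenever $|c-k|\le\epsilon$.
\end{theorem}

For large $p$, nontrivial homology is exponentially unlikely, and Theorem \ref{fall} needs an estimate that loses only a constant factor. For a vertex set $\rho$ of $G(n,p)$, let $\Gamma_\rho$ be the graph induced on the common neighbors of $\rho$. Put $\nu(\Gamma)=\gamma(\Gamma;1-\frac1{2k})$.

\begin{lemma}\label{spec}
If $|\rho|=j\le k$ and $q\ge n^{-2}$, then
$\E\,\nu(\Gamma_\rho)\le Cnp^j(1-p^{j+1})^{n-j-1}$, where $C$ depends only on $k$.
\end{lemma}

Theorem \ref{peak} needs control of the cycles one dimension up. Call a $(k+1)$-dimensional face a \emph{cell}. A \emph{circuit} is a minimal set of cells that supports a nonzero cycle.

\begin{lemma}\label{circ}
There is an $\epsilon\in(0,1/2)$, depending only on $k$, with the following property. For every $A$ there is an $R$ such that, uniformly for $|c-k|\le\epsilon$, with probability $1-O(n^{-A})$ every circuit of $X(n,p)$ has at most $R$ cells.
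\end{lemma}

Linial and Peled \cite{LP} proved a statement of this kind for Linial--Meshulam complexes, whose top faces are independent. For clique complexes, Newman \cite{New} determined $\rH_{k+1}$ when $c$ is a small constant, but we need $c$ near $k$. Our proof uses the following deterministic lemma, which bounds the support of a cycle space by the dimension of a slightly larger one.

\begin{lemma}\label{thin}
Let $K$ be a finite complex and $B$ a set of its cells. Form the induced subcomplex $K_s$ by keeping each vertex independently with probability $s$. Project the space of $(k+1)$-cycles of $K_s$ onto the coordinates outside $B$. Let $Y(s)$ be the dimension of the image and $U(s)$ the size of its support. Then for $0<s<s+\xi\le1$,
\[
\E U(s)\le\big((k+2)/\xi\big)^{k+2}\,\E Y(s+\xi).
\]
\end{lemma}

The proof also gives the position and height of the maximum.

\begin{corollary}\label{mode}
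We have $np_*^{k+1}=k+O(n^{-1/(k+1)})$ and
$b(p_*)\sim\dfrac{2k^{k/2}}{(k+2)!}\,n^{k/2+1}$.
\end{corollary}

\section{Proofs}

We begin with some identities. Write $G=G(n,p)$, $X=X(G)$ and $d=k+1$. The letters $C$ and $\kappa$ denote positive constants, independent of $n$ and $p$, which may change from line to line.

For a function $Y$ of a graph and an edge $e\in G$, put $\Delta_eY=Y(G)-Y(G-e)$. Differentiating the product measure gives the Margulis--Russo formulas
\begin{equation}\label{russo}
p(\E Y)'=\E\sum_{e\in G}\Delta_eY,\qquad
p^2(\E Y)''=\E\sum_{e,f\in G,\ e\ne f}\Delta_e\Delta_fY .
\end{equation}
Let $X-e=X(G-e)$, and let $L_e=X(\Gamma_e)$ be the link of $e$. The pair $(X,X-e)$ has the exact sequence
\begin{equation}\label{les}
\rH_{k-1}(L_e)\longrightarrow \rH_k(X-e)\xrightarrow{\ i_e\ }\rH_k(X)\longrightarrow\rH_{k-2}(L_e),
\end{equation}
and $\Delta_e\beta_k=\dim\operatorname{coker}i_e-\dim\ker i_e$.

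Let $f_j$ count the $j$-dimensional faces, and let $z_j$ be the dimension of the space $Z_j(G)$ of reduced $j$-cycles of $X$. By rank and nullity,
\begin{equation}\label{euler}
\beta_k=f_k-f_{k+1}+z_{k+1}-z_{k-1}+\beta_{k-1}.
\end{equation}
Both $z_j$ and $f_j-z_j$ are nondecreasing in $G$, so $0\le(\E z_j)'\le(\E f_j)'$. Also
\begin{equation}\label{super}
\Delta_e\Delta_fz_j=\dim\frac{Z_j(G)}{Z_j(G-e)+Z_j(G-f)}\ge0,
\end{equation}
so $\E z_j$ is convex in $p$.

Put $a=\binom{k+1}2$ and $F=\E f_k=\binom n{k+1}p^a$. With $\tilde c=(n-k-1)p^{k+1}$ we have $\E f_{k+1}=F\tilde c/(k+2)$, and so
\begin{align}
p(\E f_k-\E f_{k+1})'&=\tfrac{k+1}2F\,(k-\tilde c),\label{d1}\\
p^2(\E f_k-\E f_{k+1})''&=\tfrac{k+1}2F\,\big(k(a-1)-\tilde c(a+k)\big).\label{d2}
\end{align}

The spectral estimate comes first. Vertices of low degree are treated separately, as in \cite{HKP}. The comparison with a smaller matrix is an idea of Bandeira and van Handel \cite{BvH}.

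\begin{proof}[Proof of Lemma \ref{spec}]
We first show that there is a $D_0=D_0(k)$ such that
\begin{equation}\label{nu}
\E\,\nu(G(N,p))\le3Nq^{N-1}\qquad\text{if } D:=Np\ge D_0\text{ and }\log(1/q)\le\sqrt N .
\end{equation}
Put $\eta=1/(2k)$, $\delta=1/200$ and $\lambda=N\log(1/q)$. The hypotheses give $D\le\lambda\le3D^{3/2}$.

Call a vertex \emph{low} if its degree is at most $\delta D$. Call it \emph{bad} if it is isolated, or if it is low and within distance two of another low vertex. A vertex has at most $\delta D$ neighbors among $N-3$ given vertices with probability at most
$(e/\delta)^{\delta D}q^{N-3-\delta N}\le e^{-0.9\lambda}$.
So the expected number of bad vertices is at most
\[
Nq^{N-1}+N(D+D^2)e^{-1.8\lambda}\le2Nq^{N-1}.
\]

Let $M$ be the adjacency matrix, $M_0=M-\E M$, and $\ell=\lceil\lambda\rceil$. Only closed walks that use each of their edges at least twice contribute to $\E\operatorname{tr}M_0^{2\ell}$. An isomorphism type of such walks has $v\le\ell+1$ vertices and contributes at most $N^vp^{v-1}\le N\ell^{v-1}$.

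Now let $W$ be a symmetric $2\ell\times2\ell$ matrix with zero diagonal, whose entries above the diagonal are independently $2$ or $-1$ with probabilities $1/3$ and $2/3$. These entries have mean zero, and all their higher moments are at least $1$. So the same type contributes at least $\ell^{v-1}$ to $\E\operatorname{tr}W^{2\ell}$. The standard bound $\Prob(\|W\|>C(\sqrt\ell+u))\le4e^{-u^2}$ \cite[Section 4.4]{Ver} therefore gives
\[
\E\operatorname{tr}M_0^{2\ell}\le N\,\E\operatorname{tr}W^{2\ell}\le N(C\ell)^\ell.
\]
If $m$ counts the eigenvalues of $M_0$ exceeding $\eta\delta D/4$, it follows that
$\E m\le N(C\ell/D^2)^\ell\le Ne^{-\lambda}$ for $D_0$ large.

Take a function $\phi$ that vanishes on the bad vertices. Split it as $\phi_1+\phi_2$, supported on the low vertices and on the others respectively. Require $\phi_2$ to be orthogonal to the constants and to the eigenvectors counted by $m$. The low vertices that are not bad are pairwise nonadjacent and have disjoint neighborhoods. Using $2xy\le\frac\eta2x^2+\frac2\eta y^2$ on the edges leaving them, we get
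\[
\phi^TM\phi\le\frac\eta2\sum_x\deg(x)\phi_1(x)^2+\Big(\frac2\eta+\frac{\eta\delta D}4\Big)\|\phi_2\|^2
\le\frac\eta2\sum_x\deg(x)\phi(x)^2 .
\]
By the min-max principle, $\nu$ is at most $m$ plus the number of bad vertices. This proves \eqref{nu}.

The graph $\Gamma_\rho$ is distributed as $G(N,p)$ with $N\sim\mathrm{Bin}(n-j,p^j)$, and
\[
\E[Nq^{N-1}]=(n-j)p^j(1-p^{j+1})^{n-j-1}.
\]
It remains to treat the values of $N$ not covered by \eqref{nu}. If $p\le1/2$, these have $Np<D_0$, and then $\nu\le N\le e^{2D_0}Nq^{N-1}$. If $p>1/2$, they have $N<N_0=\lceil4\log^2n\rceil$, which forces $j\ge1$. Their contribution is at most $N_0^2n^{N_0}(1-p^j)^{n-j-N_0}$. Since
\[
n^{-2}\le1-p^j\le\Big(1-\frac{2^{-j}}{j+1}\Big)(1-p^{j+1}),
\]
this is at most $e^{O(\log^3n)-\kappa n}(1-p^{j+1})^{n-j-1}$.
\end{proof}

Suppose $np^k\ge\log^2n$ and $p\le1/2$. Then Theorem \ref{hk} and Lemma \ref{spec} give $\E\beta_{k-1}\le Cn^ke^{-(n-k)p^k}$. For any $Y\ge0$ and $p\le 1/2$, termwise differentiation shows that $p|(\E Y)'|$ and $p^2|(\E Y)''|$ are at most $Cn^4\,\E Y$. So in this range
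\begin{equation}\label{neg}
\E\beta_{k-1},\quad p(\E\beta_{k-1})',\quad p^2(\E\beta_{k-1})''\quad\text{are }O(n^{-A})\text{ for every }A.
\end{equation}

Next we show that $b$ increases until $c$ is nearly $k$. The count of small cycles in the sparse case follows \cite{K09}.

\begin{proof}[Proof of Theorem \ref{rise}]
Put $x=np^k$. If $x\ge\log^2n$, then $\E f_{k-1}=O(F/x)$. So \eqref{euler}, \eqref{d1} and \eqref{neg} give $pb'\ge\frac{k+1}2F\epsilon-o(F)>0$.

Suppose $x\le\log^2n$, so that $c\le n^{-1/(2k)}$. We bound the kernels in \eqref{les} from above and the cokernels from below.

Call a vertex set $V$ of $L_e$ \emph{essential} if $\rH_{k-1}(L_e[V])$ is not spanned by classes from proper induced subcomplexes. The classes from essential sets span $\rH_{k-1}(L_e)$. If $V$ is essential, then every vertex link in $L_e[V]$ has $\rH_{k-2}\neq0$. A clique complex with $\rH_j\ne0$ has at least $2j+2$ vertices \cite{K09}. Hence $|V|\ge2k$, and $V$ spans at least $(k-1)|V|$ edges. For $v\le v_0:=4k^2+3k$, the expected number of essential $v$-sets is thus at most $C(np^2)^vp^{(k-1)v}=Cc^v$, and each contributes $O(1)$ to $\beta_{k-1}(L_e)$.

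An essential set is also the vertex set of a $(k-1)$-cycle with minimal support. So its vertices can be ordered so that each one after the first $k$ has at least $k-1$ earlier neighbors. An essential set larger than $v_0$ therefore exists with probability at most $Cn^kc^{v_0-k}$. Since $\beta_{k-1}(L_e)\le n^k$, we get $\E\beta_{k-1}(L_e)\le Cc^{2k}$, and
\[
\E\sum_{e\in G}\dim\ker i_e\le Cn^2p\,c^{2k}=Cp\,x^{2k+2}.
\]

Let $O$ be the complete $(k+1)$-partite graph with parts of size two. Its clique complex is a $k$-sphere. Let $T$ count the copies of $O$ in $G$ that contain a $(k+1)$-clique $\sigma$ which is maximal in $G$. For such a $\sigma$ and an edge $e\subseteq\sigma$, the indicator of $\sigma$ is a cocycle that vanishes on $X-e$ but not on the sphere. So $T>0$ implies that some $i_e$ is not onto.

As $c,p=o(1)$, we have $\E T\asymp x^{2k+2}$. Since $O$ is $2k$-regular, every subgraph $J\subseteq O$ has $n^{v(J)}p^{e(J)}\ge\min(1,x^{2k+2})$. The second moment method now gives $\Prob(T>0)\ge\kappa\min(1,x^{2k+2})$. This exceeds $Cp\,x^{2k+2}$, so $b'>0$ by \eqref{russo}.
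\end{proof}

Now we show that $b$ decreases once $c$ has passed $k$. For bounded $c$, convexity lets us differentiate Kanazawa's limit. For large $c$, we show that a new edge destroys more classes than it creates.

\begin{proof}[Proof of Theorem \ref{fall}]
\emph{Case 1: $k+\epsilon\le c\le C_0$, for any constant $C_0$.} With $s=1-t$, put
\[
g(c,t)=e^{-cs^d}+cts^d-\frac{c(1-s^{d+1})}{d+1},\qquad\text{so that}\qquad
\partial_tg=cds^{d-1}(e^{-cs^d}-t).
\]
The roots $t=e^{-x}<1$ of $t=e^{-cs^d}$ correspond to solutions of $c=x/(1-e^{-x})^d$. There are at most two, because the right side first decreases and then increases. Also $\partial_tg>0$ near both ends of $(0,1)$. Hence $h(c)=\max_{0\le t\le1}g(c,t)$, and every maximizer is a root.

Suppose $t=e^{-x}<1$ is a maximizer, so $x=cs^d$. The inequality $g(c,t)\ge g(c,1)$ says that $x(t+s/(d+1))\ge s$. Using $e^x-1>x+x^2/2$, we obtain
\[
\frac1{d+1}\ge\frac1x-\frac1{e^x-1}>\frac1{x+2},
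\]
so $x>k$. In particular,
\begin{equation}\label{line}
h(c)=1-\frac c{k+2}\quad\text{for all }c<c_0:=\min_{x\ge k}\frac{x}{(1-e^{-x})^d},\qquad\text{and }c_0>k .
\end{equation}

The right derivative of $h$ is the largest value of $\partial_cg$ at a maximizer. So the right derivative of $c^{k/2}h(c)$ is $c^{k/2-1}$ times the largest value, at a maximizer, of
\[
\frac k2\,h(c)-\frac{c(1-s^{d+1})}{d+1}.
\]
At $t=1$ this equals $(k-c)/2$. At $t<1$ we have $c(1-s^{d+1})/(d+1)\ge cts^d=xt$, so $h\le t$ and the expression is at most $(k/2-x)t$. Thus the right derivative is negative for every $c>k$.

Take expectations in \eqref{euler}, multiply by $(k+1)!\,n^{-k/2-1}$, and regard the result as a function $b_n(c)$. The terms from $f_k$ and $f_{k+1}$ converge locally uniformly together with their derivatives. The terms from $z_{k-1}$ and $\beta_{k-1}$ tend to zero in the same sense. The term from $z_{k+1}$ is convex in $c^{1/d}$ and converges pointwise by Theorem \ref{kan}. If convex functions $\phi_n$ converge pointwise to $\phi$ on an open interval and $y_n\to y$ there, then $\limsup\phi_n'(y_n)$ is at most the right derivative of $\phi$ at $y$. Hence $\limsup b_n'(c_n)<0$ whenever $c_n\to c>k$. Case 1 follows by compactness.

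\smallskip
\emph{Case 2: $c\ge C_0$ for a large constant $C_0$, and $q\ge n^{-2}$.} Condition on $e=uw\in G$, and put $L=L_e$ and $Q=1-p^{k+1}$. Call a $k$-clique $\tau$ of $L$ \emph{marked} if $w$ is the only common neighbor of $\tau\cup\{u\}$. Then $\tau$ is maximal in $L$, and $\tau\cup\{u\}$ is maximal in $X-e$. Call a marked $\tau$ \emph{good} if, for every $x\in\tau$, the set $\tau\setminus\{x\}$ lies in at least $4k$ $k$-cliques of $L$, of which only $\tau$ is marked. Let $m$ count the good cliques, and let $L'$ be $L$ with these faces removed.

The first map in \eqref{les} sends a cycle $z$ to $\pm(u*z-w*z)$. On this image, the indicator cocycle of $\tau\cup\{u\}$ takes the value $\pm z(\tau)$. So $\dim\ker i_e$ is at least the rank of the first map in the exact sequence
\[
\rH_{k-1}(L)\longrightarrow H_{k-1}(L,L')=\R^m\longrightarrow\rH_{k-2}(L')\longrightarrow\rH_{k-2}(L)\longrightarrow0 .
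\]
That rank is $m-\beta_{k-2}(L')+\beta_{k-2}(L)$. Since $\dim\operatorname{coker}i_e\le\beta_{k-2}(L)$,
\begin{equation}\label{drop}
\Delta_e\beta_k\le\beta_{k-2}(L')-m .
\end{equation}

We claim that
\begin{equation}\label{create}
\E\beta_{k-2}(L')\le Cn^{k-1}p^{a-1}Q^{n-k-1}.
\end{equation}
If $k=1$, then $L'$ is empty only when $L$ is, which has probability $Q^{n-2}$. Suppose $k\ge2$, and let $\rho$ be a $(k-2)$-clique of $L$. The graph $\Gamma'$ of its link in $L'$ is obtained from $\Gamma=\Gamma_{\rho\cup e}$ by deleting a matching whose endpoints have degree at least $4k$. For $\phi$ in the span of the eigenvectors of $\Gamma$ with eigenvalue above $1-\frac1{2k}$, this gives
\[
\sum_{xy\in\Gamma'}(\phi(x)-\phi(y))^2\ge\Big(1-\frac1{2k}-\frac2{4k}\Big)\sum_x\deg_\Gamma(x)\phi(x)^2
\ge\Big(1-\frac1k\Big)\sum_x\deg_{\Gamma'}(x)\phi(x)^2 .
\]
Such a $\phi$ vanishes on the isolated vertices, which are the same in both graphs. So $\gamma(\Gamma';1-\frac1{k-1})\le\nu(\Gamma)$. There are at most $n^{k-2}$ choices of $\rho$. Each is a clique of $L$ with probability $p^{\binom k2-1}$, independently of $\Gamma_{\rho\cup e}$. Theorem \ref{hk} and Lemma \ref{spec} now give \eqref{create}.

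The expected number of marked cliques is
\[
\binom{n-2}kp^{a+k}Q^{n-k-2}\ge\kappa\,c\,n^{k-1}p^{a-1}Q^{n-k-1}.
\]
Condition on $\tau$ being marked, and fix $x\in\tau$. Each of the other $n-k-2$ vertices is independently adjacent to all of $\tau\cup\{u\}\setminus\{x\}$ with probability $r=p^kq/Q\ge p^k/(k+1)$. Let $V$ be the set of those that are. The edges inside $V$ and from $V$ to $w$ are unconditioned. The other $k$-cliques of $L$ containing $\tau\setminus\{x\}$ correspond to the neighbors $y\in V$ of $w$, so their number is binomial with mean $\mu=(n-k-2)rp\ge\kappa c$. Such a clique is marked only if $y$ has no neighbor in $V$. The expected number of marked ones is thus at most $\mu(1-rp)^{n-k-3}\le\mu e^{1-\mu}$.

So for $C_0$ large, a marked clique is good with probability at least $1/2$, and $\E m$ exceeds the right side of \eqref{create}. By \eqref{drop} and \eqref{russo}, $b'<0$.

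\smallskip
\emph{Case 3: $0<q<n^{-2}$.} The complete graph has $\beta_k=0$. So $b$ is a nonzero combination, with nonnegative coefficients, of the polynomials $p^{\binom n2-j}q^j$ with $j\ge1$. Each has negative derivative in $p$ when $0<q<1/\binom n2$.
\end{proof}

It remains to treat the neighborhood of the maximum. We start with the deterministic lemma.

\begin{proof}[Proof of Lemma \ref{thin}]
For vertex sets $\tau$ and $W$, project the $(k+1)$-cycles of $K[W]$ onto the cells outside $B$ that contain $\tau$. Let $y_\tau(W)$ be the dimension of the image. This is nondecreasing in $W$. For $v\in W\setminus\tau$, the cycles of $K[W-v]$ vanish on the cells containing $v$, so
\[
y_\tau(W)-y_\tau(W-v)\ge y_{\tau\cup\{v\}}(W).
\]
Let $\Phi_j(s)=\sum_{|\tau|=j}\E\,y_\tau(W)$, where $W$ is the vertex set of $K_s$. The vertex version of \eqref{russo} gives $s\Phi_j'(s)\ge\Phi_{j+1}(s)$. Since $\Phi_{j+1}$ is nondecreasing, $\Phi_j(s+\xi')\ge\xi'\Phi_{j+1}(s)$. Apply this $k+2$ times with $\xi'=\xi/(k+2)$, and note that $\Phi_0=\E Y$ and $\Phi_{k+2}=\E U$.
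\end{proof}

We need some terminology for sets of cells. Cells have $d+1$ vertices. Call the cliques with $d$ vertices \emph{ridges} and those with $d-1=k$ vertices \emph{hinges}. A set $S$ of cells is \emph{connected} if it is connected through shared ridges. The \emph{degree} $\deg_S\tau$ of a ridge is the number of cells of $S$ containing it, and $\tau$ is \emph{free} if this is $1$. A \emph{core} is a set of cells with no free ridge. The support of a space of cycles is a core, and a circuit is a connected core. For a hinge $\rho$, let $S_\rho\subseteq\Gamma_\rho$ be the graph formed by the edges $xy$ with $\rho\cup\{x,y\}\in S$.

Order a connected set of $j$ cells by a depth-first search of a spanning tree, and order its vertices by first appearance. A cell is \emph{fresh} if it contains a new vertex, and \emph{stale} otherwise. Let $t$ count the stale cells. Three observations will be used.
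\begin{enumerate}
\item[(i)] In any set of fresh cells, the last shares at most one of its ridges with the others. So the cycles on $S$ form a space of dimension at most $t$, and every cycle in a graph $S_\rho$ uses a stale cell.
\item[(ii)] Each fresh cell brings at least $d$ new ridges, and there are $(d+1)j$ incidences between ridges and cells. So at least $2d(j-t)-(d+1)j\ge j-2dt$ ridges are free.
\item[(iii)] Call an edge of a cell \emph{extra} if it does not lie in the cell where its later endpoint first appears. The last vertex of a stale cell has an extra edge to an earlier vertex.
\end{enumerate}

The idea of the next proof is that a sparse core is nearly a pseudomanifold, so it carries few independent cycles for its size. Lemma \ref{thin} bounds size by dimension, and alternating the two bounds drives both to zero.

\begin{proof}[Proof of Lemma \ref{circ}]
Choose $\epsilon\in(0,1/2)$ with $k+2\epsilon<c_0$, where $c_0$ is as in \eqref{line}. Put $\theta=\epsilon/(2d)$ and $s_0=1-\theta/2$, and let $K=X(\lceil(1+\theta)n\rceil,p)$. With probability at least $1/2$, $K_{s_0}$ has at least $n$ vertices. Having a circuit with more than $R$ cells is preserved by adding vertices, so it suffices to prove the conclusion for $K_{s_0}$.

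From now on let $n$ denote the number of vertices of $K$, so $k-\epsilon\le c\le k+2\epsilon$. Put $N=np^k\asymp n^{1/d}$, and note that $F\asymp\prod_{i=0}^knp^i$. Constants may depend on $A$.

\smallskip
\emph{Step 1: typical properties of $K$.} Each of the following holds with probability $1-O(n^{-A})$.
\begin{enumerate}
\item[(P1)] Every set of $i\le k$ vertices has at most $2np^i$ common neighbors, and every set of $k+1$ vertices has at most $\log n$. So every vertex lies in at most $D=CF\log n/n$ cells.
\item[(P2)] Every set of $v$ vertices spans at most $C(v^2p+v\log n)$ edges, and at most $Cv$ edges if $v\le n^{1/(4d)}$.
\item[(P3)] For every hinge $\rho$, every set of $v\le\delta_1N$ vertices of $\Gamma_\rho$ spans at most $(1+\epsilon_1)v+R_0$ edges. Here $\epsilon_1\in(0,1)$ is arbitrary, $\delta_1$ depends on $\epsilon_1$, and $R_0$ is a constant.
\item[(P4)] For every hinge $\rho$, every set of $v$ vertices of $\Gamma_\rho$ meets at most $C_1v+\epsilon_2N$ edges of $\Gamma_\rho$. Here $\epsilon_2>0$ is arbitrary and $C_1$ depends on $\epsilon_2$.
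\item[(P5)] Every connected set of $j\le n^{2\alpha}$ cells has at most $C_2(1+j/\log n)$ stale cells, for constants $\alpha\in(0,1/2)$ and $C_2\ge1$.
\item[(P6)] $z_{k+1}(K)\le\zeta F$, where $\zeta>0$ is an arbitrary constant.
\end{enumerate}

Chernoff's bound gives (P1), with failure probability smaller than any power of $n$. A given $v$-set spans at least $m$ edges with probability at most $(ev^2p/2m)^m$, and a union bound gives (P2).

For (P3) and (P4), condition on the vertex set of $\Gamma_\rho$, of size at most $2N$. If $\delta_1$ is small, then (P3) fails at $\rho$ with probability at most
\[
\sum_{v\le\delta_1N}(2eN/v)^v(Cv/N)^{(1+\epsilon_1)v+R_0}\le\sum_v2^{-v}(Cv/N)^{R_0}=O(N^{-R_0}),
\]
which suffices for large $R_0$. The number of edges meeting a given $v$-set is binomial with mean at most $2cv$. Put $\lambda=3/\epsilon_2$. Then (P4) fails for this set with probability at most $\exp(2cve^\lambda-\lambda C_1v-3N)$. This is at most $e^{-3N}$ for $C_1$ large, and there are at most $4^N$ sets.

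For (P5), take $\alpha<1/(8d)$ and assume (P2). Suppose a vertex has $x\ge1$ extra edges to earlier vertices. Its $d+x$ earlier neighbors span a graph of bounded degeneracy, so it is the last vertex of at most $Cx$ cells. By (iii), a set with $t$ stale cells thus has at least $\kappa t$ extra edges. Now encode the set by its search tree, its first cell, and for each later cell a ridge of its parent and one more vertex. A fresh cell has at most $n$ choices for this vertex and needs $d$ new edges. A stale cell has at most $j+d$ choices. As $np^d=O(1)$, the expected number of sets with parameters $j,t$ and at least $\kappa t$ extra edges is at most
\[
n^{d+1}C^j(j+d)^tp^{\kappa t}\le n^{d+1}C^jn^{-\alpha t}
\]
for $\alpha$ small. This gives (P5).

For (P6), Theorem \ref{kan} together with \eqref{euler}, \eqref{neg} and \eqref{line} gives $\E z_{k+1}=o(F)$ at $c=k+2\epsilon$. By monotonicity this holds uniformly in our range. Resampling edges at a vertex changes $z_{k+1}$ by at most the number of cells at that vertex before and after. By (P1), the increments of the vertex exposure martingale have $L^r$ norm $O(D)$ for every fixed $r\ge2$. Burkholder's inequality gives $\|z_{k+1}-\E z_{k+1}\|_r=O(\sqrt n\,D)=O(Fn^{-1/3})$. Markov's inequality with $r$ large gives (P6).

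Fix a complex $K$ with these properties. The constants $\epsilon_1,\epsilon_2,\zeta$ are chosen below. Put $\Lambda=\lfloor n^\alpha\rfloor$ and $R=\lceil8dC_2\rceil$, and let $B$ be the union of the circuits of $K$ with at most $R$ cells. We record two consequences of (P5).
\begin{enumerate}
\item[(a)] A connected set of $j$ cells with $R<j\le\Lambda$ has at least $j/2$ free ridges.
\item[(b)] Let $S$ be connected with $|S|>\Lambda$, and let $R_1$ be a constant. Then $|S\cap B|=O(|S|/\log n)$. Moreover, the graphs $S_\rho$ together have $O(|S|/\log n)$ components that contain a cycle and have at most $R_1$ vertices.
\end{enumerate}
Claim (a) follows from (ii). For (b), cut a tour of a spanning tree into segments. This covers $S$ by at most $3|S|/\Lambda$ connected sets $P$, each with at most $\Lambda$ cells.

Cover $P\cap B$ greedily by circuits with at most $R$ cells, each containing a cell of $P$ not covered before. The corresponding cycles are independent. The union of these circuits with $P$ is connected and has $O(\Lambda)$ cells. By (i) and (P5), there are $O(\Lambda/\log n)$ of them.

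Similarly, add to $P$ the cells of all the components in question that meet $P$. Each cell contains $m_0=\binom{k+2}2$ hinges, so the result is connected and has $O(\Lambda)$ cells. Each of these components uses a stale cell by (i), and each stale cell is used by at most $m_0$ of them. Summing over $P$ proves (b).

\smallskip
\emph{Step 2: there is a $\delta>0$ such that every connected core $S$ with $\Lambda<|S|\le\delta F$ satisfies}
\begin{equation}\label{pseudo}
\sum_\tau(\deg_S\tau-2)\le\frac{|S|}{6R},
\end{equation}
\emph{where $\tau$ ranges over the ridges of the cells of $S$.}

The degree of $x$ in $S_\rho$ is $\deg_S(\rho\cup\{x\})\ge2$, and the graphs $S_\rho$ have $m_0|S|$ edges in all. Call a hinge $\rho$ \emph{heavy} if $S_\rho$ has more than $\delta_1N$ vertices. The number $h_k$ of heavy hinges satisfies
\begin{equation}\label{heavy}
h_kN\le m_0|S|/\delta_1 .
\end{equation}

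Suppose $\rho$ is not heavy. By (P3), a component of $S_\rho$ with $v\ge R_0/\epsilon_1$ vertices has $\sum(\deg-2)\le4\epsilon_1v$. The smaller components contain cycles and are counted by (b). So the ridges that contain a hinge which is not heavy contribute at most $(4\epsilon_1m_0+o(1))|S|$ to \eqref{pseudo}. Choose $\epsilon_1$ to make this at most $|S|/(12R)$.

Call the remaining ridges \emph{full}. We claim that for any $\epsilon_3>0$, there are at most $\epsilon_3h_kN$ full ridges once $\delta$ is small. We use a hierarchy of heavy faces, as in \cite{EK}. Fix constants $1\gg\alpha_{k-1}\gg\dots\gg\alpha_0>0$. For $j=k-1,\dots,0$ in turn, call a $j$-clique heavy if it lies in at least $\alpha_jnp^j$ heavy $(j+1)$-cliques. Double counting bounds the number of these by
\[
h_j\le k!\,h_k\Big/\prod_{i=j}^{k-1}\alpha_inp^i .
\]
By \eqref{heavy}, $h_0<1$ for $\delta$ small. So the empty clique is not heavy.

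Given a full ridge $\tau$, choose a largest proper subset $\rho$ that is not heavy. Then $j=|\rho|\le k-1$. The set $\tau\setminus\rho$ has at least two vertices and lies in
$H_\rho=\{x\notin\rho:\rho\cup\{x\}\text{ is heavy}\}$.
As $|H_\rho|<\alpha_jnp^j$, property (P2) shows that $H_\rho$ spans at most $C\alpha_jnp^{j+1}|H_\rho|$ edges. By (P1), the union of $\rho$ with such an edge lies in at most $C\prod_{i=j+2}^knp^i$ ridges. Finally $\sum_{|\rho|=j}|H_\rho|\le(j+1)h_{j+1}$. So the number of full ridges is at most
\[
C\sum_{j=0}^{k-1}\frac{\alpha_j}{\alpha_{j+1}\cdots\alpha_{k-1}}\;h_kN ,
\]
and a suitable choice of the $\alpha_j$ proves the claim.

Assign each full ridge to one of its hinges and apply (P4). By \eqref{heavy}, the degrees of the full ridges sum to at most
\[
2(C_1\epsilon_3+\epsilon_2)h_kN\le2(C_1\epsilon_3+\epsilon_2)m_0|S|/\delta_1 .
\]
Choose $\epsilon_2$ and then $\epsilon_3$ to make this at most $|S|/(12R)$. This proves \eqref{pseudo}.

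\smallskip
\emph{Step 3: sparse supports carry few cycles.} For a space $V$ of $(k+1)$-cycles of $K$ with support $S$, let $y(V)$ be the dimension of its projection onto the coordinates outside $B$. We show by induction on $|S|$ that
\begin{equation}\label{rate}
|S|\le\delta F\quad\Longrightarrow\quad y(V)\le2|S|/\Lambda .
\end{equation}
We may take $V$ to be the space of all cycles on $S$. This space splits over the components of $S$, so we may assume that $S$ is connected. If $|S|\le\Lambda$, then $|S|\le R$ by (a). Each cell of $S$ lies in a circuit inside $S$, so $S\subseteq B$ and $y(V)=0$.

Suppose $|S|>\Lambda$. Join two cells of $S$ when they share a ridge of degree exactly two, and call the resulting components \emph{patches}. On a patch, a cycle is determined by its value on any one cell.

A patch $P$ with $|P|\le\Lambda$ has at least $|P|/R$ incidences with ridges of degree at least three in $S$. If $|P|>R$, this follows from (a), since a free ridge of $P$ has degree at least three in $S$. If $|P|\le R$, there is at least one such incidence, because $S$ is connected and $P\neq S$. By \eqref{pseudo}, there are at most $|S|/(2R)$ such incidences in all. So these patches cover at most half of $S$.

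There are at most $|S|/\Lambda$ larger patches. The cycles vanishing on all of them form a subspace of codimension at most $|S|/\Lambda$, whose support has at most $|S|/2$ cells. Induction gives \eqref{rate}.

Now consider the cycles of any induced subcomplex of $K$, with $Y$ and $U$ as in Lemma \ref{thin}. Components of the support with at most $\Lambda$ cells lie in $B$. By (b), the other components have at most $2U$ cells in total. Therefore
\begin{equation}\label{YU}
U\le\delta F/2\quad\Longrightarrow\quad Y\le4U/\Lambda .
\end{equation}

\smallskip
\emph{Step 4: deleting vertices.} In this step the only randomness is the vertex set of $K_s$. Put $J=\lceil(A+k+2)/\alpha\rceil$ and $\xi=(1-s_0)/(2J)$. Let
\[
Y_+=\max(Y-2\delta F/\Lambda,\,0),\qquad\psi(s)=\E Y_+(s),\qquad\pi(s)=\Prob(Y_+(s)>0).
\]
Both $\psi$ and $\pi$ are nondecreasing. By \eqref{YU},
\begin{equation}\label{split}
Y\le4U/\Lambda+Y_+,\qquad\pi(s)\le2\,\E U(s)/(\delta F).
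\end{equation}
Choose $\zeta$ in (P6) small. Then Lemma \ref{thin} gives $\pi(s)\le1/2$ for all $s\le1-\xi$.

Deleting a vertex lowers $Y_+$ by an amount between $0$ and $D$. The Efron--Stein inequality and the vertex version of \eqref{russo} therefore give $\operatorname{Var}Y_+\le D\psi'$. By Cauchy--Schwarz, $\psi^2\le\pi(\operatorname{Var}Y_++\psi^2)$, so $\psi^2\le2\pi D\psi'$ for $s\le1-\xi$. If $\psi(s)>0$, integrate $\psi'/\psi^2$ over $[s,s+\xi]$. This gives
\[
\psi(s)\le2D\,\pi(s+\xi)/\xi\qquad(s\le1-2\xi),
\]
which also holds if $\psi(s)=0$. Together with \eqref{split} and Lemma \ref{thin}, it yields
\[
\E Y(s)\le C\Big(\frac1\Lambda+\frac DF\Big)\E U(s+\xi)\le Cn^{-\alpha}\,\E Y(s+2\xi).
\]
Iterating $J$ times and using $Y(1)\le n^{k+2}$ gives $\E Y(s_0)=O(n^{-A})$.

So with probability $1-O(n^{-A})$, every circuit of $K_{s_0}$ lies in $B$. Such a circuit has at most $\Lambda$ cells by (b), and hence at most $R$ cells by (a).
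\end{proof}

We can now show that the face numbers dominate the second derivative near $c=k$.

\begin{proof}[Proof of Theorem \ref{peak}]
Take $\epsilon$ and $R$ from Lemma \ref{circ}, with $A=k+7$. By (ii), every circuit has a stale cell, and so by (iii) it has an extra edge. A circuit on $v$ vertices thus spans at least $\binom d2+d(v-d)+1$ edges. Hence the expected number of circuits with at most $R$ cells is $O(Fp)$.

Cycles supported on circuits span $Z_{k+1}(G)$. So $\Delta_ez_{k+1}$ is at most the number of circuits that use $e$. By \eqref{super}, $\Delta_e\Delta_fz_{k+1}$ is at most the number that use both $e$ and $f$. If all circuits have at most $R$ cells, then both sums in \eqref{russo} are at most a constant times the number of circuits. In any case they are at most $n^{k+6}$. Therefore
\begin{equation}\label{err}
p(\E z_{k+1})'=O(Fp),\qquad p^2(\E z_{k+1})''=O(Fp).
\end{equation}
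Since $\E z_{k-1}$ is convex, \eqref{euler}, \eqref{d2} and \eqref{neg} give
\[
p^2b''\le\tfrac{k+1}2F\,\big(k(a-1)-c(a+k)+o(1)\big).
\]
For $c\ge k-1/2$ we have $k(a-1)-c(a+k)\le(a+k)/2-k(k+1)\le-1$. So $b''<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon$ from Theorem \ref{peak}. The derivative $b'$ is positive for $c\le k-\epsilon$, strictly decreasing for $|c-k|\le\epsilon$, and negative for $c\ge k+\epsilon$. So it has exactly one zero in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mode}]
For $|c-k|\le\epsilon$ we have $\E f_{k-1}=O(Fp)$. So \eqref{euler}, \eqref{d1}, \eqref{neg} and \eqref{err} give
\[
pb'=\tfrac{k+1}2F\,(k-c+O(p)).
\]
Thus $c=k+O(p_*)$ at $p_*$. There $\E z_{k+1}=o(F)$, so $b\sim2F/(k+2)$ by \eqref{euler}. Finally $F\sim k^{k/2}n^{k/2+1}/(k+1)!$.
\end{proof}

\section{Neighborhood complexes and other coefficients}

We have not proved the other half of Kahle's conjecture, which concerns the neighborhood complex. Our argument uses the fact that a face of $X(G)$ is present exactly when one fixed set of edges is present. This is what makes $\E z_j$ convex in \eqref{super}. The cell complex $\mathrm{Hom}(K_2,G)$ is homotopy equivalent to the neighborhood complex and has the same property, so it is a natural place to start. One would also need analogues of Theorem \ref{kan}, of Lemma \ref{circ} and of the tail estimate \eqref{create}.

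Our Betti numbers are the ranks of the integral homology groups. The same question can be asked over a finite field. Lemma \ref{thin} and the combinatorial steps in the proof of Lemma \ref{circ} do not depend on the field. Theorems \ref{kan} and \ref{hk} are spectral, however, and we have used them only over $\R$.

\end{document}
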